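\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bC}{\mathbb C}\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

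\title{\bf Vanishing of mixed cumulants to all orders\\
and the classification of deformations of freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\'evrier and Nica proved that infinitesimal freeness, which is a
condition on moments, is equivalent to the vanishing of mixed cumulants.
C\'ebron and Mingo found a real version of this theorem, also at first
order. We prove such an equivalence to all orders and for any number of
traces, in both the complex and the real tracial framework. The resulting
notion of independence depends on one parameter $\hbar$, which plays the
role of $1/N$. We then show that there are no others: a natural
associative product of laws on trace polynomials is either the tensor
product or a member of this family. The classification holds over every
local $\bC$-algebra of scalars, so it covers infinitesimal deformations of
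every order. In particular, real infinitesimal freeness cannot be
continued to second order as a rule for a single trace. The same method
answers a question of Speicher on the uniqueness of second order freeness.
\end{abstract}

\section{Introduction}

\subsection{The framework of the paper}

F\'evrier and Nica \cite{FN} studied functionals
$\widetilde\varphi=\varphi+\ee\varphi'$ with values in
$\bG=\bC[\ee]/(\ee^2)$. Their main result, \cite[Theorem 1.2]{FN},
concerns the infinitesimal freeness of \cite{BGN,BS}, which is a rule for
the moments of alternating centred words. It says that this rule is
equivalent to the vanishing of mixed $\bG$-valued non-crossing cumulants,
and so extends a theorem of Speicher \cite{S94}. Three lines of related
work lead to the present paper.

(a) One can enlarge the scalars. F\'evrier \cite{F} replaced $\bG$ by
$\bC[\ee]/(\ee^{d+1})$, and Tseng \cite{T} treated operator-valued
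functionals. The underlying rule is still freeness, over a larger algebra.

(b) One can deform the rule. C\'ebron and Mingo \cite{CM} introduced real
infinitesimal freeness, which describes the $1/N$ correction for
orthogonally invariant matrices. They proved that, for traces, it is
equivalent to the vanishing of suitable mixed cumulants
\cite[Theorem 7.1]{CM}.

(c) One can consider products of traces. For two traces at leading order
there are moment rules, complex \cite{MS} and real \cite{R}. At higher
orders, freeness is \emph{defined} by the vanishing of mixed cumulants. See
\cite{CMSS}, Gabriel \cite{G}, and the theory in all genera of Borot,
Charbonnier, Garcia-Failde, Leid and Shadrin \cite{BCGLS}.

It is natural to ask whether the equivalence between a moment condition
and a cumulant condition holds at every order, and whether further
theories of this kind remain to be found. We answer both questions for
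tracial functionals.

Fix a non-zero commutative unital $\bC$-algebra $R$. We treat two
\emph{types} together, and distinguish them by a number $\theta$. In
\emph{type U} ($\theta=0$), an algebra is a unital algebra over $\bC$. In
\emph{type O} ($\theta=1$), it also carries a linear anti-involution
$a\mapsto a^\top$, which homomorphisms and subalgebras must respect. Terms
containing $\top$ are omitted in type U. Homomorphisms and subalgebras are
unital, and free products identify the units.

\begin{definition}\label{def:law}
$1^o$ For an algebra $\cA$, let $T(\cA)$ be the commutative $R$-algebra
generated by symbols $\tr a$, $\bC$-linear in $a\in\cA$, subject to
\[
\tr(ab)=\tr(ba),\qquad \tr 1=1,\qquad\text{and, in type O,}\quad
\tr(a^\top)=\tr a .
\]
A \emph{law} on $\cA$ is an $R$-linear map $\Phi:T(\cA)\to R$ with
$\Phi(1)=1$.

$2^o$ In type O, a \emph{parameter} is an element $\hbar\in R$. In type U
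only even powers of $\hbar$ will occur, and a parameter is an element of
$R$ written $\hbar^2$, which need not be a square. A parameter is
\emph{admissible} if $1-c^2\hbar^2$ is invertible for every $c\in\bZ$.
\end{definition}

One should think of $\Phi$ as the expectation of products of normalized
traces, and of $\hbar$ as $1/N$. Multiplicative laws are the same thing as
$R$-valued traces. For $R=\bG$ they are the tracial infinitesimal
probability spaces. The parameter $\hbar$ is admissible in
$\bC[\hbar]/(\hbar^{d+1})$ and in $\bC[[\hbar]]$, which correspond to
working to order $d$ and to all orders.

\subsection{A moment condition, and cumulants}

Let $\cA_1,\ldots,\cA_k$ be algebras. A \emph{letter of colour $i$} is an
element of $\cA_i$. For a word $w=x_1\cdots x_m$ in such letters, put
\[
\partial_i w=\sum_{j:\ x_j\text{ has colour }i}
\bigl(x_1\cdots x_{j-1}\otimes x_j\cdots x_m
-x_1\cdots x_j\otimes x_{j+1}\cdots x_m\bigr).
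\]
We abbreviate this as $\sum w'\otimes w''$, with the signs included, and we
put $D_iw=\sum w''w'$. Since $\sum w'w''=0$, the element $D_iw$ is a sum of
commutators. For words $w,v_1,\ldots,v_r$, with $r\ge0$, define the
\emph{loop polynomial}
\begin{equation}\label{eq:L}
\begin{split}
L_i(w;v_1,\ldots,v_r)={}&\sum\Bigl(\tr w'\,\tr w''
-\theta\hbar\tr\bigl(w'(w'')^\top\bigr)\Bigr)\prod_{l=1}^r\tr v_l\\
&+\hbar^2\sum_{l=1}^r\tr\bigl((w-\theta w^\top)D_iv_l\bigr)
\prod_{l'\ne l}\tr v_{l'} .
\end{split}
\end{equation}

\begin{definition}\label{def:free}
Let $\Phi$ be a law on $\cA$. Subalgebras $\cA_1,\ldots,\cA_k$ of $\cA$ are
\emph{$\hbar$-free} if

(i) $\Phi(F_1\cdots F_k)=\Phi(F_1)\cdots\Phi(F_k)$ whenever
$F_i\in T(\cA_i)$ for all $i$, and

(ii) $\Phi(L_i(w;v_1,\ldots,v_r))=0$ for all colours $i$ and all words
$w,v_1,\ldots,v_r$.
\end{definition}

This definition involves only moments. For multiplicative laws over $\bG$
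it reduces to the rules for alternating centred words of \cite{FN} and
\cite{CM} (Proposition \ref{prop:first}).

In Definition \ref{def:cum} we attach to a law a family of multilinear
cumulants $\kappa_\sigma(x_1,\ldots,x_n)$. Here $\sigma$ records how the
letters are arranged into traces. For instance, in type U,
\[
\kappa_{(12)}(x_1,x_2)=
\Phi\bigl(\tr(x_1x_2)-\tr x_1\tr x_2\bigr)/(1-\hbar^2).
\]

\begin{theorem}\label{thm:A}
In either type, let the parameter be admissible, let $\Phi$ be a law on
$\cA$, and let $\cA_1,\ldots,\cA_k$ be subalgebras. The following are
equivalent.

(1) $\cA_1,\ldots,\cA_k$ are $\hbar$-free.

(2) $\kappa_\sigma(x_1,\ldots,x_n)=0$ for every $\sigma$, whenever the
letters $x_1,\ldots,x_n$ do not all have the same colour.

(3) The joint law of $\cA_1,\ldots,\cA_k$ is
$(\Phi_1\otimes\cdots\otimes\Phi_k)\circ E^\hbar$. Here $\Phi_i$ is the law
induced on $\cA_i$, and $E^\hbar$ is the map from Proposition
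\ref{prop:exist}.
\end{theorem}

For multiplicative laws over $\bG$ with parameter $0$, this is the theorem
of F\'evrier and Nica for traces. In type U over $\bC[[\hbar]]$, it gives a
moment characterization of the freeness to all orders of \cite{BCGLS}. In
type O it extends the equivalence of \cite{CM} from first order to all
orders.

The objects in the theorem come from random matrix theory. The cumulants
are built from the matricial cumulants of Capitaine and Casalis \cite{CC};
see also \cite{G,CDG,LZ}. The map $E^\hbar$ interpolates the Weingarten
formula \cite{CS}. The operator $\partial_i$ is, up to sign, Voiculescu's
liberation derivation \cite{V}. For Haar distributed matrices, the
identities (ii) are the known Schwinger--Dyson equations \cite{GN,Ch,CM}.
What Theorem \ref{thm:A} adds is that these identities, together with (i),
characterize the vanishing of mixed cumulants for abstract laws.

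\subsection{There are no other notions of independence}

\begin{definition}\label{def:univ}
A \emph{universal product} over $R$ is a family of $R$-linear maps
\[
E=E_{\cA,\cB}:T(\cA*\cB)\to T(\cA)\otimes_RT(\cB),\qquad E(1)=1,
\]
which is natural with respect to homomorphisms of $\cA$ and of $\cB$, and
is associative:
\[
(E_{\cA,\cB}\otimes\mathrm{id})\circ E_{\cA*\cB,\cC}
=(\mathrm{id}\otimes E_{\cB,\cC})\circ E_{\cA,\cB*\cC}.
\]
\end{definition}

The product of two laws $\Phi$ and $\Psi$ is then
$(\Phi\otimes\Psi)\circ E$. It is bilinear, so it commutes with taking
mixtures of laws. No symmetry between $\cA$ and $\cB$ is assumed. One
example is the \emph{tensor product} $E^\otimes$. This is the homomorphism
sending $\tr w$ to $\tr w_\cA\otimes\tr w_\cB$, where $w_\cA$ and $w_\cB$
are the subwords of $w$ in the two colours.

\begin{theorem}\label{thm:B}
Suppose that $R$ has no idempotents other than $0$ and $1$; for instance,
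$R$ is a field or a local ring. In either type, the universal products over
$R$ are exactly $E^\otimes$ and the products $E^\hbar$ with admissible
parameter. These products are pairwise distinct.
\end{theorem}

Thus Theorem \ref{thm:A} applies to every universal product other than the
tensor product. Over $\bC$ the family is indexed by
$N=1/\hbar\in(\bC\setminus\bZ)\cup\{\infty\}$, up to sign in type U. The
closest earlier results that we know are the classifications of universal
products of single $\bC$-valued functionals, by Speicher \cite{S97}, Ben
Ghorbal and Sch\"urmann \cite{BGS}, and Muraki \cite{Mu}. They allow
neither products of traces nor nilpotent scalars, and the parameter $\hbar$
does not appear in them.

The main idea of the proof is that associativity alone forces the
Schwinger--Dyson equations. One adjoins an independent variable $y$, and
observes that conjugating one algebra infinitesimally by $y$ cannot change
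the joint law.

A rule for multiplying single $R$-valued traces corresponds to a universal
product which is multiplicative. These rules are described next.

\begin{corollary}\label{cor:single}
The product $E^\hbar$ is multiplicative if and only if $\hbar^2=0$. Hence,
for $R$ as in Theorem \ref{thm:B}, the only multiplicative universal
products of type U are $E^\otimes$ and the free product over $R$. In type
O, real infinitesimal freeness is not the reduction modulo $\ee^2$ of any
multiplicative universal product over $\bC[\ee]/(\ee^3)$.
\end{corollary}

The method also applies to rules which are not assumed to be bilinear.
Speicher \cite{S22} considered universal constructions for second order
spaces $(\cA,\varphi_1,\varphi_2)$, with $\varphi_1$ the free product. He
arrived at two candidate formulas for $\varphi_2(a_1b_1,a_2b_2)$. One is
that of second order freeness, and the other contains the term
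$\varphi_2(a_1,a_2)\varphi_2(b_1,b_2)$. He asked whether the second can be
excluded, and whether the first determines all other mixed moments. Both
answers are affirmative.

\begin{theorem}\label{thm:C}
Consider a universal second order construction (Definition \ref{def:second})
for which $\varphi_1$ is the free product. There is a constant $c\in\bC$
such that
\begin{equation}\label{eq:spoke}
\varphi_2(x_1\cdots x_m,\,z_1\cdots z_n)
=c\,\delta_{mn}\sum_{j=1}^n\prod_{i=1}^n\varphi_1(x_iz_{j-i})
\qquad(\text{indices modulo }n)
\end{equation}
for any two centred, cyclically alternating words which are not both single
letters of the same colour.
\end{theorem}

For $c=1$, equation \eqref{eq:spoke} is the definition of second order
freeness \cite{MS}. Other non-zero values of $c$ amount to rescaling
$\varphi_2$.

Traciality is assumed throughout. The theorems of \cite{FN,F}, which
concern the parameter $0$, do not need it, and we make no claim about
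non-tracial deformations.

\subsection{Outline of the rest of the paper}

Section 2 reviews pairings, and introduces the cumulants and the product
$E^\hbar$. Section 3 derives loop equations for an arbitrary universal
product. In Section 4 we solve these equations and prove Theorem
\ref{thm:A}. Section 5 contains the proof of Theorem \ref{thm:B}. Section 6
treats the consequences at first and second order.

\section{Background on pairings, and cumulants}

\subsection{Pairings}

\begin{notation}
Give the $j$th of $n$ letters a left end $j^-$ and a right end $j^+$. Let
$\cP_n$ be the set of pairings of these $2n$ ends. In type U we allow only
pairings which match left ends with right ends. A permutation
$\sigma\in S_n$ is identified with the pairing whose pairs are
$\{j^+,\sigma(j)^-\}$. Thus $\cP_n=S_n$ in type U. The identity permutation
is denoted by $e$.

Superposing two pairings $\sigma,\gamma$ produces a number
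$\ell(\sigma,\gamma)$ of loops. The function
$d(\sigma,\gamma)=n-\ell(\sigma,\gamma)$ is a metric, and on $S_n$ it is
the word metric for transpositions. The \emph{loops of $\sigma$} are those
formed by $\sigma$ and $e$, and their number is $\ell(\sigma)$.

Read the letters along each loop of $\sigma$, transposing those which are
crossed from right to left, and take the trace. The product over the loops
is the \emph{trace monomial} $\tr_\sigma(x)=\tr_\sigma(x_1,\ldots,x_n)$. If
the $x_j$ are free generators, these monomials form an $R$-basis of the
multilinear part of $T$. In type O, the free algebra on the $x_j$ means
$\bC\langle x_j,x_j^\top\rangle$.
\end{notation}

\begin{remark}\label{rem:facts}
We use three standard facts.

(a) The Jucys--Murphy element $J=\sum_{r=2}^m(1\,r)$ of $\bC[S_m]$ is
diagonalizable. On the irreducible module of shape $\lambda$, its
eigenvalues are the numbers $j-i$, where $(i,j)$ is a removable box of
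$\lambda$ \cite{OV}.

(b) The Gram matrix $(N^{\ell(\sigma,\gamma)})_{\sigma,\gamma\in\cP_n}$ has
eigenvalues $\prod_{(i,j)\in\lambda}(N+j-i)$ in type U and
$\prod_{(i,j)\in\lambda}(N+2j-i-1)$ in type O, for $\lambda\vdash n$. In
type O, the permutation module of $S_{2n}$ on $\cP_n$ is the sum of the
irreducible modules of shapes $2\lambda=(2\lambda_1,2\lambda_2,\ldots)$,
for $\lambda\vdash n$ \cite{CS,Z}.

(c) The invariants of $U(N)$, respectively $O(N)$, in
$M_N(\bC)^{\otimes n}$ are spanned by the tensors $\Delta_\sigma$,
$\sigma\in\cP_n$, whose entries are the products of Kronecker deltas
prescribed by $\sigma$ (see \cite{CS}).
\end{remark}

We also record an elementary observation.
\begin{equation}\label{eq:unit}
\parbox{0.85\textwidth}{Let $p(\hbar)$ be a product of factors $1+c\hbar$
with $c\in\bZ$, assumed to be an even polynomial in type U. Then $p(\hbar)$
is invertible in $R$ for every admissible parameter.}
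\end{equation}
Indeed, $p(\hbar)p(-\hbar)$ is a product of factors $1-c^2\hbar^2$.

\subsection{Cumulants and the product $E^\hbar$}

Fix an admissible parameter. For $\gamma,\sigma\in\cP_n$ put
\[
Z(\gamma,\sigma)=\hbar^{\,d(e,\sigma)+d(\sigma,\gamma)-d(e,\gamma)} .
\]
The exponent is non-negative, and it is even in type U. Over
$\bZ[\hbar,\hbar^{-1}]$, the matrix $Z$ is diagonally conjugate to
$\hbar^n$ times the Gram matrix with $N=1/\hbar$. By Remark
\ref{rem:facts}(b) and \eqref{eq:unit}, $Z$ is invertible over $R$.

\begin{definition}\label{def:cum}
Define $k_\sigma(x)\in T(\cA)$, for $\sigma\in\cP_n$, by
\begin{equation}\label{eq:mc}
\tr_\gamma(x)=\sum_{\sigma\in\cP_n}Z(\gamma,\sigma)\,k_\sigma(x),
\qquad\gamma\in\cP_n .
\end{equation}
The \emph{cumulants} $\kappa_\sigma(x)\in R$ of a law $\Phi$ are defined
recursively by
\begin{equation}\label{eq:conn}
\Phi(k_\sigma(x))=\sum_\Pi\ \prod_{V\in\Pi}\kappa_{\sigma|V}(x|V).
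\end{equation}
Here $\Pi$ runs over the partitions of $\{1,\ldots,n\}$ whose blocks are
unions of loops of $\sigma$.
\end{definition}

\begin{remark}\label{rem:zero}
For the parameter $0$, only the $\sigma$ on a geodesic from $e$ to $\gamma$
survive in \eqref{eq:mc}. They correspond to choosing a non-crossing
partition of each loop of $\gamma$ \cite{Bi}. So for a multiplicative law,
$\kappa_\sigma$ is the usual $R$-valued non-crossing cumulant when $\sigma$
has one loop, and is zero otherwise. In type U over $\bC[[\hbar]]$,
equations \eqref{eq:mc} and \eqref{eq:conn} are the moment-cumulant
relation of \cite{BCGLS}, up to normalization by powers of $\hbar$.
\end{remark}

\begin{proposition}\label{prop:exist}
There is a unique $R$-linear map
$E^\hbar:T(\cA_1*\cdots*\cA_k)\to\bigotimes_iT(\cA_i)$ with the following
property. Let $x_1,\ldots,x_n$ be letters, and let $V_i$ be the set of
positions of colour $i$. Then
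\begin{equation}\label{eq:E}
E^\hbar(k_\sigma(x))=
\begin{cases}\bigotimes_ik_{\sigma|V_i}(x|V_i)&
\text{if each loop of $\sigma$ has only one colour,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
For $k=2$ this is a symmetric universal product, and for $k>2$ it is the
iterate of that product.
\end{proposition}

\begin{proof}
Equations \eqref{eq:mc} and \eqref{eq:E} prescribe $E^\hbar\tr_\gamma(x)$
as a multilinear expression in the letters. We must check that this
prescription respects the relations among trace monomials. These are
generated by relabelling letters, reversing a trace, multiplying adjacent
letters of the same colour, and deleting a letter $1$.

First let the letters be $N\times N$ matrices, with $N\ge n$ and
$\hbar=1/N$, and let $\tr$ be the normalized trace. The Haar average of
$Ux_1U^{-1}\otimes\cdots\otimes Ux_nU^{-1}$ has the form
$\sum K_\sigma\Delta_\sigma$. Contracting with $\Delta_\gamma$ gives
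$N^{\ell(\gamma)}\tr_\gamma(x)=\sum_\sigma
N^{\ell(\gamma,\sigma)}K_\sigma$, so that
$K_\sigma=\hbar^{d(e,\sigma)}k_\sigma(x)$. If each colour is conjugated by
its own independent Haar matrix, the average is the tensor product of the
averages for the separate colours. The function $d(e,\cdot)$ is additive
over colours. So the prescribed value of $E^\hbar\tr_\gamma(x)$ is the
expectation of $\tr_\gamma$ of the conjugated letters, and this respects
all the relations.

Each required compatibility is an identity between multilinear trace
polynomials in free letters. Its coefficients are rational in $\hbar$ (in
$\hbar^2$ for type U), and their denominators are products of factors
$1-c^2\hbar^2$. For large $N$ the Gram matrices are invertible, so the
trace monomials involved are linearly independent as functions of matrices.
Hence the coefficients of the two sides agree at $\hbar=1/N$ for all large
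$N$, and therefore identically.

Naturality, symmetry and associativity follow directly from \eqref{eq:E}.
\end{proof}

\section{Basic properties of universal products}

In this section $E$ is an arbitrary universal product over $R$.

\begin{lemma}\label{lem:local}
$1^o$ Let $F$ be a trace monomial in letters $a_1,\ldots,a_n\in\cA$ and
$b_1,\ldots,b_m\in\cB$, each used once. Then
$EF=\sum_{\sigma,\tau}C_{\sigma,\tau}\tr_\sigma(a)\otimes\tr_\tau(b)$,
where the $C_{\sigma,\tau}\in R$ depend only on the arrangement of the
letters in $F$.

$2^o$ The map $E$ is linear over $T(\cA)\otimes T(\cB)$. In particular, it
fixes $T(\cA)\otimes T(\cB)$, and $E\tr(ab)=\tr a\otimes\tr b$.
\end{lemma}

\begin{proof}
$1^o$ By naturality we may take the letters to be free generators.
Naturality under rescaling of each generator shows that $EF$ is
multilinear.

$2^o$ Let $b$ be one more free letter of $\cB$, and write
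$E(F\tr b)=G\tr b+H(b)$. Here $H(b)$ collects the monomials in which $b$
shares its trace with another letter. Substitute $b=uv-vu$, with new free
letters $u,v$. This gives $H(uv)=H(vu)$. Read each trace containing $u$ in
the direction in which $u$ is not transposed. In a monomial of $H(uv)$ the
letter $v$ follows $u$, while in a monomial of $H(vu)$ it precedes $u$.
These traces have at least three letters, so no monomial occurs on both
sides. Hence $H=0$, and putting $b=1$ gives $G=EF$. The argument for $\cA$
is the same. Finally, $E\tr(ab)$ is a multiple of $\tr a\otimes\tr b$, and
the multiple is found by putting $a=b=1$.
\end{proof}

\begin{notation}\label{not:y}
Let $\cY=\bC[y]$, with $y^\top=-y$ in type O. For any algebra $\cD$, let
$E_y:T(\cY*\cD)\to T(\cD)$ be $E_{\cY,\cD}$ followed by the substitution
$\tr y^2\mapsto1$, and $\tr y^m\mapsto0$ for $m=1$ and $m\ge3$. There are
constants $\alpha,\lambda,\mu,\nu\in R$, with $\mu=0$ in type U, such that
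for all $P,Q\in\cD$,
\begin{align}
E_y\tr(yPyQ)&=\alpha\tr P\tr Q+\lambda\tr(PQ)-\mu\tr(PQ^\top),
\label{eq:two1}\\
E_y\bigl(\tr(yP)\tr(yQ)\bigr)&=
\nu\bigl(\tr(PQ)-\theta\tr(PQ^\top)-(1-\theta)\tr P\tr Q\bigr).
\label{eq:two2}
\end{align}
Indeed, by Lemma \ref{lem:local}, both left sides are universal
combinations of the monomials shown. The special form of \eqref{eq:two2}
follows by putting $P=1$ in type U, and from $\tr(yP^\top)=-\tr(yP)$ in
type O. Putting $Q=1$ in \eqref{eq:two1} gives
\begin{equation}\label{eq:sum}
\alpha+\lambda-\mu=1 .
\end{equation}
\end{notation}

\begin{example}\label{ex:const}
Let $y$ be a Haar conjugate of an $N\times N$ matrix with $\tr y=0$ and
$\tr y^2=1$, antisymmetric in type O. The expectation of $y_{ij}y_{kl}$ is
\[
\frac{N\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}}{N^2-1}
\ \text{ in type U},\qquad
\frac{\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}}{N-1}
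\ \text{ in type O}.
\]
By the proof of Proposition \ref{prop:exist}, the product $E^\hbar$
therefore has $\alpha=(1-\hbar^2)^{-1}$ in type U and
$\alpha=(1-\hbar)^{-1}$ in type O. In both types, $\mu=\theta\hbar\alpha$
and $\nu=\hbar^2\alpha$. The tensor product has $\alpha=\mu=\nu=0$.
\end{example}

\begin{proposition}\label{prop:ward}
Let $w,v_1,\ldots,v_r$ be words in $\cA*\cB$. Write
$\partial w=\sum w'\otimes w''$ and $D$ for the operators associated with
the colour of $\cA$. Then $E$ annihilates
\begin{equation}\label{eq:ward}
\sum\Bigl(\alpha\tr w'\tr w''-\mu\tr\bigl(w'(w'')^\top\bigr)\Bigr)
\prod_l\tr v_l
+\nu\sum_l\tr\bigl((w-\theta w^\top)Dv_l\bigr)\prod_{l'\ne l}\tr v_{l'} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta$ be the derivation of $\cY*\cA*\cB$ which vanishes on $\cY$ and
$\cB$, and is given on $\cA$ by $\delta a=ya-ay$. It commutes with $\top$,
so it induces a derivation of $T(\cY*\cA*\cB)$.

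On $\cC=\cY*\cA$ the derivation $\delta$ is the inner derivation
$[y,\cdot\,]$, so it induces zero on $T(\cC)$. Lemma \ref{lem:local}.$1^o$
and the Leibniz rule give
\[
E_{\cC,\cB}\circ\delta=(\delta\otimes\mathrm{id})\circ E_{\cC,\cB}=0 .
\]
By associativity, $E_{\cA,\cB}(E_y\,\delta F)=0$ for every
$F\in T(\cY*\cA*\cB)$.

Take $F=\tr(yw)\prod_l\tr v_l$. We have $\delta w=\sum w'yw''$ and
$\delta\tr v_l=\tr(yDv_l)$. We compute $E_y\,\delta F$ from
\eqref{eq:two1}, \eqref{eq:two2} and Lemma \ref{lem:local}.$2^o$. The terms
with $\lambda$ cancel because $\sum w'w''=0$. The last term of
\eqref{eq:two2} drops out because $\tr Dv_l=0$. What remains is
\eqref{eq:ward}.
\end{proof}

\section{The loop equations and the proof of Theorem \ref{thm:A}}

\begin{notation}
Fix letters $a_1,\ldots,a_n\in\cA$ and $b_1,\ldots,b_n\in\cB$. Let $\cG_n$
be the set of bijections $g$ from the $2n$ ends of the $a_j$ to the $2n$
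ends of the $b_j$. In type U we require that $g$ exchange left and right.
Each $g$ is a pairing of all $4n$ ends. It defines a trace monomial $F_g$
with $\ell(g)$ traces, in each of which the colours alternate.

Let $o$ be the left end of $a_1$. In type O, let $X=X'$ be the set of all
other ends of the $a_j$. In type U, let $X$ consist of the other left ends
and $X'$ of the right ends. For $r\in X$, let $s_r$ be the transposition
$(o\,r)$, so that $gs_r\in\cG_n$. For $r\in X'$, let $g^r$ be obtained from
$g$ by replacing the pairs $\{o,g(o)\}$ and $\{r,g(r)\}$ with $\{o,r\}$ and
$\{g(o),g(r)\}$.

In $F_{g^r}$, two letters of $\cA$ have become adjacent, or one has been
closed into a trace of its own. The same holds for $\cB$. So $F_{g^r}$ is
an element of $T(\cA)\otimes T(\cB)$ times a monomial indexed by
$\cG_{n-1}$.
\end{notation}

\begin{lemma}\label{lem:switch}
Write $F_g=\tr w\prod_l\tr v_l$, where $w$ begins with $a_1$. For the
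colour of $\cA$, the loop polynomial $L(w;v_1,v_2,\ldots)$ equals
\begin{equation}\label{eq:switch}
(1-\theta\hbar)F_g+\sum_{r\in X}\hbar^{1+\ell(g)-\ell(gs_r)}F_{gs_r}
-\sum_{r\in X'}\hbar^{1+\ell(g)-\ell(g^r)}F_{g^r}.
\end{equation}
\end{lemma}

\begin{proof}
The terms of $\partial w$ and of the $Dv_l$ are indexed by the ends of the
$a_j$. The end $o$ gives $1\otimes w$, which contributes
$(1-\theta\hbar)F_g$. The table lists the contribution of any other end $r$
of a letter $a$, omitting the traces which are not affected. ``First'' and
``second'' refer to the order in which the word meets the ends of $a$.
\[
\begin{array}{l|l|l}
\text{position of }r&\text{term from }gs_r&\text{term from }g^r\\ \hline
\text{first end, }w=uav&\tr u\,\tr(av)&-\theta\hbar\tr(uv^\top a^\top)\\
\text{second end, }w=uav&\theta\hbar\tr(uav^\top)&-\tr(ua)\tr v\\
\text{first end, }v_l=uav&\hbar^2\tr(wavu)&-\theta\hbar^2\tr(w^\top avu)\\
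\text{second end, }v_l=uav&\theta\hbar^2\tr(w^\top vua)&-\hbar^2\tr(wvua)
\end{array}
\]
The power of $\hbar$ is $0$, $1$ or $2$ according as the number of traces
increases, stays the same or decreases. This gives \eqref{eq:switch}.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let the parameter be admissible. In $T(\cA_1*\cdots*\cA_k)$, let $T_0$ be
the subalgebra generated by the $T(\cA_i)$, and let $\cL$ be the $R$-span
of the loop polynomials. Then
\[
T(\cA_1*\cdots*\cA_k)=T_0\oplus\cL,\qquad\cL=\ker E^\hbar .
\]
For $k=2$, the loop polynomials of the first colour already span $\cL$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ward} and Example \ref{ex:const}, $E^\hbar$
annihilates $L_1$. By symmetry and associativity, it annihilates every
$L_i$. It also identifies $T_0$ with $\bigotimes_iT(\cA_i)$. So it suffices
to show that $T_0$ and $\cL$ together span.

If $x$ is a single letter, then $D_ix=0$, so
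$L_i(w;v_1,\ldots,v_r)\tr x=L_i(w;v_1,\ldots,v_r,x)$. Thus the span $\cL_i$
of the loop polynomials of colour $i$ is a $T_0$-module.

Let $k=2$. Every trace monomial is an element of $T_0$ times some $F_g$. We
prove by induction on $n$ that $F_g\in T_0+\cL_1$ for $g\in\cG_n$, the case
$n=0$ being trivial. By Lemma \ref{lem:switch} and the induction
hypothesis,
\[
\sum_{g'\in\cG_n}M(g,g')F_{g'}\in T_0+\cL_1\qquad(g\in\cG_n),
\]
where $M$ is the matrix given by the first two terms of \eqref{eq:switch}.
Its entries are polynomials in $\hbar$, and in type U they are even. Over
$\bZ[\hbar,\hbar^{-1}]$, the matrix $\mathrm{diag}(\hbar^{\ell(g)})$
conjugates $M$ to $1+\hbar(J-\theta)$, where $J=\sum_{r\in X}s_r$ acts on
$\cG_n$ from the right. By Remark \ref{rem:facts}(a), $J$ has integer
eigenvalues. So $\det M$ is invertible by \eqref{eq:unit}, and the
induction step follows.

For $k>2$, apply the case just proved to $\cA_1$ and
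$\cB=\cA_2*\cdots*\cA_k$. Then apply induction on $k$ to $T(\cB)$, using
the $T_0$-module property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Pull $\Phi$ back to $T(\cA_1*\cdots*\cA_k)$. Condition (1) says that $\Phi$
agrees with $\Phi_1\otimes\cdots\otimes\Phi_k$ on $T_0$ and vanishes on
$\cL$. By Proposition \ref{prop:kernel}, this is condition (3).

By \eqref{eq:E}, condition (3) says that $\Phi(k_\sigma(x))$ vanishes if
$\sigma$ has a loop with several colours, and factorizes over the colours
otherwise. This follows from (2) by \eqref{eq:conn}. Conversely, assume
(3), and define $\kappa^\circ$ to be $\kappa$ on tuples of one colour and
$0$ on the other tuples of letters. Then $\kappa^\circ$ also satisfies
\eqref{eq:conn}. That recursion has a unique solution, so
$\kappa^\circ=\kappa$, which is (2).
\end{proof}

\section{The classification of universal products}

Throughout this section $E$ is a universal product, with constants
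$\alpha,\lambda,\mu,\nu$ as in Notation \ref{not:y}. Tensoring with a
homomorphism $R\to K$ gives a universal product over $K$.

\subsection{Relations among the four constants}

\begin{lemma}\label{lem:rel}
The element $p=\lambda+(1-\theta)\nu$ is idempotent, and
$\alpha p=\mu p=\nu p=0$. In type O we also have $\alpha\nu=\mu^2$.
\end{lemma}

\begin{proof}
Let $z$ be a second variable like $y$. Consider a trace monomial in $y$ and
$z$ alone, of degree two in each. If it has a factor $\tr y$ or $\tr z$,
then $E_zE_y$ annihilates it. Otherwise it is, up to sign, one of
\[
\tr(y^2z^2),\qquad\tr(yzyz),\qquad(\tr(yz))^2,\qquad\tr y^2\tr z^2,
\]
and it is unchanged when $y$ and $z$ are swapped. Now let
$F\in T(\bC[y]*\bC[z]*\cD)$ have degree two in each of $y$ and $z$. By
associativity and Lemma \ref{lem:local}, $E_zE_yF$ is unchanged when $y$
and $z$ are swapped in $F$.

Let $\cD$ be free on $P_1,\ldots,P_4$. We write $j$ for $P_j$, write
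$\bar\jmath$ for $P_j^\top$, and use brackets for traces. By
\eqref{eq:two1} and \eqref{eq:two2},
\begin{align*}
\Gamma_1&:=E_z[1z23z4]=\alpha[23][41]+\lambda[1234]-\mu[23\bar1\bar4],\\
\Gamma_2&:=E_z[1z2\bar4z\bar3]=\alpha[2\bar4][1\bar3]
+\lambda[12\bar4\bar3]-\mu[32\bar4\bar1]\qquad\text{(type O only)},\\
\Gamma_3&:=E_z\bigl([1z2][3z4]\bigr)
=\nu\bigl([2143]-\theta[21\bar3\bar4]-(1-\theta)[12][34]\bigr).
\end{align*}
The monomials displayed here are pairwise distinct.

For $F=[y1z2y3z4]$ we get
$E_zE_yF=\alpha\Gamma_3+\lambda\Gamma_1+\mu\Gamma_2$. Swapping $y$ and $z$
amounts to the rotation $j\mapsto j+1$ modulo $4$. This rotation sends
\[
[12][34]\mapsto[23][41],\qquad[12\bar4\bar3]\mapsto[23\bar1\bar4],\qquad
[21\bar3\bar4]\mapsto[32\bar4\bar1].
\]
Comparing coefficients gives $\alpha p=0$, and in type O also
$2\lambda\mu=0$ and $\alpha\nu=\mu^2$. Thus $\mu p=0$ in both types.

For $F=[y1z2][y3z4]$ we get
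$E_zE_yF=\nu(\Gamma_1+\theta\Gamma_2-(1-\theta)\Gamma_3)$. Now the swap
amounts to the permutation $(12)(34)$, which exchanges $[1234]$ and
$[2143]$. This gives $\nu p=0$.

Finally, $p=1-\alpha+\mu+(1-\theta)\nu$ by \eqref{eq:sum}, so $p^2=p$.
\end{proof}

\subsection{The case $p=0$}

\begin{lemma}\label{lem:alpha}
If $p=0$, then $\alpha$ is invertible.
\end{lemma}

\begin{proof}
In type O we have $\alpha=1+\mu$ and $\alpha\nu=\mu^2$, so
$\alpha(\nu-\mu+1)=1$.

In type U we have $\alpha=1+\nu$. If $\alpha$ is not invertible, we may
pass to a residue field in which $\alpha=0$ and $\nu=-1$. Take free letters
$a_j,b_j$ for $j=1,2,3$. Put $c_j=[a_j,b_j]=D(a_jb_j)$, and
\[
S(i,j,l)=E\bigl(\tr(c_ic_j)\tr(a_lb_l)\bigr)
\qquad\text{for }\{i,j,l\}=\{1,2,3\}.
\]
Then $S$ is symmetric in its first two arguments. Proposition
\ref{prop:ward}, extended linearly to $w=c_i$ and applied with
$v_1=a_jb_j$, $v_2=a_lb_l$, shows that $S$ is antisymmetric in the last
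two. Hence $S=0$. The same holds with $b_1$ and $b_2$ exchanged. Expanding
the commutators gives
\[
\tr([a_1,b_1][a_2,b_2])-\tr([a_1,b_2][a_2,b_1])=\tr([a_1,a_2][b_1,b_2]).
\]
Therefore $E$ annihilates $\tr([a_1,a_2][b_1,b_2])\tr(a_3b_3)$. But
commutators have trace zero, so by Lemma \ref{lem:local} and
\eqref{eq:two2} the image of this element is
\[
\nu\tr([a_1,a_2]a_3)\otimes\tr([b_1,b_2]b_3)\ne0 .
\]
This is a contradiction.
\end{proof}

Suppose that $p=0$. Define a parameter by $\hbar^2=\nu/\alpha$ in type U,
and by $\hbar=\mu/\alpha$ in type O. By Lemma \ref{lem:rel}, we have
$\nu=\hbar^2\alpha$ in type O as well. Proposition \ref{prop:ward} now says
that $E$ annihilates the loop polynomials $L_1$ with this parameter.

\begin{lemma}\label{lem:adm}
This parameter is admissible.
\end{lemma}

\begin{proof}
Otherwise we may pass to a residue field $K$ in which $\hbar=1/N$, with $N$
a non-zero integer. Put $\Tr=N\tr$ and $\widetilde F_g=N^{\ell(g)}F_g$. By
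Lemma \ref{lem:switch},
\begin{equation}\label{eq:unnorm}
(N-\theta)E\widetilde F_g+\sum_{r\in X}E\widetilde F_{gs_r}
=\sum_{r\in X'}E\widetilde F_{g^r}.
\end{equation}
Take the letters to be free. For $\sigma,\rho\in\cP_n$, let
$W_n(\sigma,\rho)$ be the average over $g\in\cG_n$ of the coefficient of
$\Tr_\sigma(a)\otimes\Tr_{g\rho}(b)$ in $E\widetilde F_g$. Here $g\rho$ is
the pairing $\rho$, transported by $g$ to the ends of the $b_j$. We put
$W_0=1$.

Take the coefficient of $\Tr_\sigma(a)\otimes\Tr_{g\rho}(b)$ in
\eqref{eq:unnorm}, and average over $g$. Since $g\rho=(gs_r)(s_r\rho)$, the
left side becomes
\[
(N-\theta)W_n(\sigma,\rho)+\sum_{r\in X}W_n(\sigma,s_r\rho).
\]
On the right side, we apply Lemma \ref{lem:local} after multiplying
adjacent letters in $\widetilde F_{g^r}$. It shows that the term indexed by
$r$ contributes only if both $\sigma$ and $\rho$ contain the pair
$\{o,r\}$. In that case let $\sigma',\rho'\in\cP_{n-1}$ be the pairings
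induced on the remaining ends. Given $g(o)$ and $g(r)$, the restriction of
$g$ to the remaining ends is uniformly distributed on $\cG_{n-1}$. So the
contribution is $W_{n-1}(\sigma',\rho')$. Grouping the pairings according
to the partner of $o$, we obtain the matrix identity
\[
W_n\,(N-\theta+J)=\bigoplus_{r\in X'}W_{n-1},\qquad J=\sum_{r\in X}s_r .
\]
(This has the form of the orthogonality relation for Weingarten functions
\cite{CoMa}.) By induction on $n$, both $W_n$ and $N-\theta+J$ are
invertible on $K^{\cP_n}$ for every $n$.

We now use Remark \ref{rem:facts}. In type U, $J$ has the eigenvalues
$\pm(n-1)$. In type O, taking for $\lambda$ a rectangle with $i$ rows and
$j$ columns shows that $2j-i$ is an eigenvalue when $n=ij$. In both types,
every integer is an eigenvalue of $J$ for some $n$. This contradicts
$N\in\bZ$.
\end{proof}

\subsection{The case $p=1$}

\begin{lemma}\label{lem:tensor}
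If $p=1$, then $E=E^\otimes$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rel}, $\alpha=\mu=\nu=0$ and $\lambda=1$. So $E_y$ agrees
with the tensor rule on monomials of degree two in $y$. For
$\gamma\in S_n$ and free letters, write
\[
E\tr_\gamma(a_1b_1,\ldots,a_nb_n)=\sum_{\sigma,\tau\in\cP_n}
C(\gamma;\sigma,\tau)\tr_\sigma(a)\otimes\tr_\tau(b).
\]
Say that \emph{level $n$ holds} if this equals
$\tr_\gamma(a)\otimes\tr_\gamma(b)$ for every $\gamma\in S_n$. In that case
$E=E^\otimes$ on every monomial with at most $n$ letters from one of the
two algebras. This follows by inserting units, multiplying adjacent letters
and using Lemma \ref{lem:local}.$2^o$. Level $1$ holds, and we must prove
all the others.

Putting every $a_j=1$, or every $b_j=1$, gives
\begin{equation}\label{eq:marg}
\sum_\sigma C(\gamma;\sigma,\tau)=\delta_{\tau\gamma},\qquad
\sum_\tau C(\gamma;\sigma,\tau)=\delta_{\sigma\gamma}.
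\end{equation}
So for a given $\gamma$ it suffices to show that $C(\gamma;\sigma,\tau)=0$
whenever $\sigma\ne\gamma$.

Let $u_1,\ldots,u_n$ be elements of a third algebra $\cU$. Suppose that the
tensor rule is known for monomials whose letters from $\cU$ are the $u_j$.
Evaluate $\tr_\gamma(u_1a_1b_1,\ldots,u_na_nb_n)$ using the two bracketings
of $\cU*\cA*\cB$, and compare coefficients. This gives
\begin{equation}\label{eq:peel}
C(\gamma;\sigma,\tau)\bigl(\tr_\sigma(u)-\tr_\gamma(u)\bigr)=0 .
\end{equation}

\emph{Level $2$.} Take $u_1=u_2=y$, and substitute $\tr y=0$, $\tr y^2=1$.
The numbers $\tr_\sigma(y,y)$ are $0$, $1$ and, in type O, $-1$. They
separate the elements of $\cP_2$, so level $2$ holds.

\emph{Levels $n\ge4$, assuming level $n-1$.} In \eqref{eq:peel}, take one
$u_j$ equal to $1$ and the others free. If $C(\gamma;\sigma,\tau)\ne0$,
then $\tr_\sigma$ and $\tr_\gamma$ agree after any one letter is deleted.
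Hence they have the same restriction to every triple of letters.
Restrictions to pairs determine which letters share a trace, and their
relative transpositions. Restrictions to triples then determine the cyclic
orders. So $\sigma=\gamma$.

\emph{Level $3$.} The same argument gives $\sigma=\gamma$, except that
$\sigma=\gamma^{-1}$ remains possible when $\gamma$ is a $3$-cycle. The
mirror argument in $\cA*\cB*\cU$ gives the same restriction on $\tau$. Put
$f(x_1,x_2,x_3)=\tr([x_1,x_2]x_3)$. By \eqref{eq:marg}, there is $c\in R$
such that
\begin{equation}\label{eq:c}
E\tr(a_1b_1a_2b_2a_3b_3)=\tr(a_1a_2a_3)\otimes\tr(b_1b_2b_3)
+c\,f(a)\otimes f(b).
\end{equation}
It remains to show that $c=0$.

Apply \eqref{eq:peel} to $\gamma=(1234)$, with two of the $u_j$ equal to
$1$. Since level $2$ holds, only $4$-cycles $\sigma\in S_4$ occur. Thus
\[
E\tr(a_1b_1\cdots a_4b_4)=\sum_{\sigma\ 4\text{-cycle}}
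\tr_\sigma(a)\otimes H_\sigma
\]
for some $H_\sigma\in T(\cB)$. Let $o_j(\sigma)$ be $1$ if $\sigma$ and
$\gamma$ induce the same cyclic order on $\{1,2,3,4\}\setminus\{j\}$, and
$-1$ otherwise. Putting $a_j=1$ and comparing with \eqref{eq:c} gives
\[
\sum_\sigma o_j(\sigma)H_\sigma=\tr(b_1b_2b_3b_4)+2cf_j ,
\]
where
\[
f_1=f(b_2,b_3,b_4b_1),\quad f_2=f(b_1b_2,b_3,b_4),\quad
f_3=f(b_1,b_2b_3,b_4),\quad f_4=f(b_1,b_2,b_3b_4).
\]
Each of the six $4$-cycles satisfies $\sum_j(-1)^jo_j(\sigma)=0$. Therefore
\[
0=c\sum_j(-1)^jf_j=c\bigl(\tr(b_1b_3b_2b_4)-\tr(b_1b_2b_4b_3)
+\tr(b_1b_4b_2b_3)-\tr(b_1b_3b_4b_2)\bigr).
\]
The four monomials are distinct, so $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The listed maps are universal products, and Example \ref{ex:const} shows
that they are distinct. Let $E$ be any universal product. By Lemma
\ref{lem:rel} and the hypothesis on $R$, either $p=1$ or $p=0$. If $p=1$,
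then $E=E^\otimes$ by Lemma \ref{lem:tensor}. If $p=0$, then Lemmas
\ref{lem:alpha} and \ref{lem:adm} provide an admissible parameter for which
$E$ annihilates the loop polynomials of the first colour. By Lemma
\ref{lem:local}, $E$ agrees with $E^\hbar$ on $T_0$. Proposition
\ref{prop:kernel} now gives $E=E^\hbar$.
\end{proof}

\section{Consequences at first and second order}

We will use the following standard fact \cite[Lemma 5.18]{NS}. If
$x_1\cdots x_m$ and $z_1\cdots z_n$ are alternating centred words in free
subalgebras, then
\begin{equation}\label{eq:nest}
\varphi(x_1\cdots x_m\,z_n\cdots z_1)
=\delta_{mn}\prod_{j=1}^m\varphi(x_jz_j).
\end{equation}
A word is \emph{cyclically alternating} if it is a single letter, or if it
is alternating and its first and last letters have different colours.

\subsection{Relation to \cite{FN} and \cite{CM}}

\begin{lemma}\label{lem:mult}
The product $E^\hbar$ is multiplicative if and only if $\hbar^2=0$.
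\end{lemma}

\begin{proof}
If $\hbar^2=0$, then $L_i(w;v_1,\ldots,v_r)=L_i(w)\prod_l\tr v_l$, so $\cL$
is an ideal. By Proposition \ref{prop:kernel}, $E^\hbar$ is the projection
onto a subalgebra along this ideal, and hence is multiplicative.
Conversely, $E_y\tr(yP)=0$, so multiplicativity forces $\nu=0$ in
\eqref{eq:two2}. By Example \ref{ex:const}, $\hbar^2=0$.
\end{proof}

\begin{proposition}\label{prop:first}
Let $R=\bG$, and let $\Phi$ be the multiplicative law of a trace
$\widetilde\varphi=\varphi+\ee\varphi'$. In type O take $\hbar=b\ee$ with
$b\in\bC$. In type U take $\hbar^2=0$ and $b=0$. Then $\cA_1,\ldots,\cA_k$
are $\hbar$-free if and only if they are free for $\varphi$ and every
$\varphi$-centred, cyclically alternating word of length $m\ge2$ satisfies
\begin{equation}\label{eq:first}
\varphi'(x_1\cdots x_m)=
\begin{cases}b\prod_{j=1}^{m/2}\varphi(x_jx_{j+m/2}^\top)&m\text{ even},\\
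0&m\text{ odd}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Assume $\hbar$-freeness. Reducing Theorem \ref{thm:A} modulo $\ee$, and
using Remark \ref{rem:zero} and \cite{S94}, we get freeness for $\varphi$.
Let $w=x_1\cdots x_m$ be as in the statement, and let $i$ be the colour of
$x_1$. In each term of $\partial_iw$ other than $1\otimes w$, both factors
are non-empty alternating centred words. For such a term,
$\widetilde\varphi(w')\widetilde\varphi(w'')\in\ee^2\bG=0$. So
$\Phi(L_i(w))=0$ becomes
\[
\varphi'(w)=b\sum\varphi\bigl(w'(w'')^\top\bigr).
\]
By \eqref{eq:nest}, a term vanishes unless $w'$ and $w''$ have the same
length and end in the same colour. Since $x_m$ does not have colour $i$,
only the positive term with $w''=x_{m/2+1}\cdots x_m$ can contribute. This
gives \eqref{eq:first}.

Conversely, freeness and \eqref{eq:first} determine $\widetilde\varphi$ on
the generated algebra from its restrictions to the $\cA_i$. This follows by
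traciality, centring and induction on the length. The law in Theorem
\ref{thm:A}(3) is multiplicative by Lemma \ref{lem:mult}, and it satisfies
both conditions by the first part of the proof. So it is the joint law.
\end{proof}

For $b=1$, equation \eqref{eq:first} is the tracial form of real
infinitesimal freeness \cite[Section 3]{CM}. For $b=0$, it is the tracial
form of \cite[Definition 1.1]{FN}. To see this, let $x_1\cdots x_m$ be
alternating and centred, with $x_1$ and $x_m$ of the same colour. Rotating
the word and centring $x_mx_1$ gives
$\varphi'(x_1\cdots x_m)=\varphi(x_1x_m)\varphi'(x_2\cdots x_{m-1})$, and
iterating gives the rule of \cite{FN}.

\begin{proof}[Proof of Corollary \ref{cor:single}]
The first two assertions follow from Lemma \ref{lem:mult}, Theorem
\ref{thm:B} and Remark \ref{rem:zero}. By Proposition \ref{prop:first}, a
continuation of real infinitesimal freeness would have $\hbar\equiv\ee$
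modulo $\ee^2$. Then $\hbar^2=\ee^2\ne0$ in $\bC[\ee]/(\ee^3)$.
\end{proof}

\begin{remark}
\emph{(Dyson's three values.)} Proposition \ref{prop:first} allows any $b$,
so one may ask for a universal product which interpolates the classical
ensembles in Dyson's parameter $\beta$. Let $R=\bC[[s]]$. Take independent
$a$ and $b$ with multiplicative laws, centred, of variance $1$, and
symmetric in type O. Put $\xi=\Phi((\tr(ab))^2)$ and
$\eta=\Phi(\tr(abab))$. The usual interpolation, with $s=1/N$, would require
\[
\eta=(2/\beta-1)s+O(s^2),\qquad\xi=(2/\beta)s^2+O(s^3).
\]
The tensor product has $\eta=1$, so by Theorem \ref{thm:B} the product must
be some $E^\hbar$. In type U, the loop polynomial $L_1(abab)$ gives
$\xi+\eta=0$, so $\beta=2$. In type O, the loop polynomials $L_1(abab)$ and
$L_1(ab;ab)$ give $\xi+\eta=\hbar(1-\eta)$ and $\xi=2\hbar^2(1-\eta)$.
Hence $(2/\beta-1)^2=1/\beta$, so $\beta=1$ or $\beta=4$. No universal
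product exists for any other $\beta$.
\end{remark}

\subsection{Universal second order constructions}

\begin{definition}\label{def:second}
A \emph{second order space} \cite{MS} is a unital algebra with a normalized
trace $\varphi_1$ and a symmetric bilinear form $\varphi_2$. The form is
tracial in each argument, and vanishes when an argument is $1$. A
\emph{universal second order construction} associates to two such spaces
$\cA,\cB$ a second order structure on $\cA*\cB$ which extends both. It is
required to be associative. Moreover, each mixed moment must be a universal
polynomial, multilinear in the letters, in the values of $\varphi_1$ and
$\varphi_2$ on words from $\cA$ and on words from $\cB$.
\end{definition}

This is the setting of \cite{S22}, with $\varphi_1$ tracial. We do not need
the symmetry between $\cA$ and $\cB$ which is assumed there.

\begin{proof}[Proof of Theorem \ref{thm:C}]
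Suppose that one algebra contributes a single letter $x$ to a mixed moment.
Then the moment is $\varphi_1(x)$ times its value at $x=1$. We call this
the one-letter rule. It settles the case $m=n=1$ of \eqref{eq:spoke}.

Give $\cY=\bC[y]$ a second order structure with $\varphi_1(y)=0$,
$\varphi_1(y^2)=1$ and $\varphi_2=0$. Let $P,Q,S$ belong to another space.
The moment $\varphi_2(yPyQ,S)$ is a universal polynomial in the moments of
$P,Q,S$. It is tracial in $S$, so the proof of Lemma
\ref{lem:local}.$2^o$ shows that $S$ occurs only as an entire argument. It
vanishes at $S=1$, so $\varphi_1(S)$ does not occur. Putting $P=1$ or
$Q=1$, and using the one-letter rule, we find that
\begin{equation}\label{eq:s1}
\varphi_2(yPyQ,S)=\lambda\varphi_2(PQ,S)+(1-\lambda)
\bigl(\varphi_1(P)\varphi_2(Q,S)+\varphi_1(Q)\varphi_2(P,S)\bigr)
\end{equation}
for some constant $\lambda$. There are also constants $c,c',c''$ such that
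\begin{equation}\label{eq:s2}
\varphi_2(yP,yQ)=c\,\varphi_1(PQ)+c'\varphi_1(P)\varphi_1(Q)
+c''\varphi_2(P,Q).
\end{equation}

We evaluate $\varphi_2(ya_1ya_2b_1,b_2)$ in $\cY*\cA*\cB$, for centred
letters. Bracketing $\cY*\cA$ together gives
$\varphi_1(ya_1ya_2)\varphi_2(b_1,b_2)$, which is $0$ by freeness.
Bracketing $\cA*\cB$ together gives
$\lambda\varphi_1(a_1a_2)\varphi_2(b_1,b_2)$, by \eqref{eq:s1}. Hence
$\lambda=0$.

Let $\delta$ be the derivation from the proof of Proposition
\ref{prop:ward}. It is inner on $\cY*\cA$, so it annihilates all first and
second order moments of that algebra. Apply the Leibniz rule to the
universal polynomial for $(\cY*\cA)*\cB$. This gives
\[
\varphi_2(\delta(yw),v)+\varphi_2(yw,\delta v)=0\qquad(w,v\in\cA*\cB).
\]
We evaluate this identity in $\cY*(\cA*\cB)$, using \eqref{eq:s1} and
\eqref{eq:s2}. Since $Dv$ is a sum of commutators, the terms with $c'$ and
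$c''$ vanish, and we get
\begin{equation}\label{eq:s3}
\sum\bigl(\varphi_1(w')\varphi_2(w'',v)+\varphi_1(w'')\varphi_2(w',v)\bigr)
+c\,\varphi_1(w\,Dv)=0 .
\end{equation}

Now let $w=x_1\cdots x_m$ and $v=z_1\cdots z_n$ be centred and cyclically
alternating. By the symmetry and traciality of $\varphi_2$, we may assume
that $m\ge2$, $x_1\in\cA$ and $x_m\in\cB$. By freeness, only the term
$1\otimes w$ survives in the sum in \eqref{eq:s3}. So
$\varphi_2(w,v)=-c\,\varphi_1(wDv)$. If $n=1$, then $Dv=0$ and
\eqref{eq:spoke} holds. If $n\ge2$, then
\[
Dv=\sum_{j:\ z_j\in\cA}
\bigl(z_jz_{j+1}\cdots z_{j-1}-z_{j+1}\cdots z_{j-1}z_j\bigr).
\]
Multiplying the first word on the left by $w$ gives an alternating centred
word, on which $\varphi_1$ vanishes. By \eqref{eq:nest}, the second word
contributes $\delta_{mn}\prod_i\varphi_1(x_iz_{j+1-i})$. This product is
zero when $z_j\in\cB$, so we may sum over all $j$. The result is
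\eqref{eq:spoke}.
\end{proof}

As in \cite{MS}, equation \eqref{eq:spoke} determines all mixed moments, by
centring and traciality. For centred letters it gives
$\varphi_2(a_1b_1,a_2b_2)=c\,\varphi_1(a_1a_2)\varphi_1(b_1b_2)$. This
excludes the second candidate of \cite{S22}.

\begin{thebibliography}{BCGLS}

\bibitem[BS]{BS} S.~T. Belinschi, D. Shlyakhtenko, Free probability of type
B: analytic interpretation and applications, Amer. J. Math. 134 (2012).

\bibitem[BGS]{BGS} A. Ben Ghorbal, M. Sch\"urmann, Non-commutative notions
of stochastic independence, Math. Proc. Cambridge Philos. Soc. 133 (2002).

\bibitem[Bi]{Bi} P. Biane, Some properties of crossings and partitions,
Discrete Math. 175 (1997).

\bibitem[BGN]{BGN} P. Biane, F. Goodman, A. Nica, Non-crossing cumulants of
type B, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[BCGLS]{BCGLS} G. Borot, S. Charbonnier, E. Garcia-Failde, F. Leid,
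S. Shadrin, Functional relations for higher-order free cumulants,
arXiv:2112.12184.

\bibitem[CC]{CC} M. Capitaine, M. Casalis, Cumulants for random matrices as
convolutions on the symmetric group, Probab. Theory Related Fields 136
(2006); part II, J. Theoret. Probab. 20 (2007).

\bibitem[CDG]{CDG} G. C\'ebron, A. Dahlqvist, F. Gabriel, Freeness of type
B and conditional freeness for random matrices, arXiv:2205.01926.

\bibitem[CM]{CM} G. C\'ebron, J.~A. Mingo, Infinitesimal freeness for
orthogonally invariant random matrices, arXiv:2506.05139.

\bibitem[Ch]{Ch} S. Chatterjee, Rigorous solution of strongly coupled
$SO(N)$ lattice gauge theory in the large $N$ limit, arXiv:1502.07719.

\bibitem[CoMa]{CoMa} B. Collins, S. Matsumoto, Weingarten calculus via
orthogonality relations: new applications, ALEA 14 (2017).

\bibitem[CMSS]{CMSS} B. Collins, J.~A. Mingo, P. \'Sniady, R. Speicher,
Second order freeness and fluctuations of random matrices III, Doc. Math.
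12 (2007).

\bibitem[CS]{CS} B. Collins, P. \'Sniady, Integration with respect to the
Haar measure on unitary, orthogonal and symplectic group, Comm. Math. Phys.
264 (2006).

\bibitem[F]{F} M. F\'evrier, Higher order infinitesimal freeness, Indiana
Univ. Math. J. 61 (2012).

\bibitem[FN]{FN} M. F\'evrier, A. Nica, Infinitesimal non-crossing
cumulants and free probability of type B, J. Funct. Anal. 258 (2010);
arXiv:0906.2017.

\bibitem[G]{G} F. Gabriel, Combinatorial theory of permutation-invariant
random matrices II: cumulants, freeness and L\'evy processes,
arXiv:1507.02465.

\bibitem[GN]{GN} A. Guionnet, J. Novak, Asymptotics of unitary multimatrix
models: the Schwinger--Dyson lattice and topological recursion, J. Funct.
Anal. 268 (2015).

\bibitem[LZ]{LZ} S. Lacroix, J.-B. Zuber, Finite $N$ precursors of the free
cumulants, arXiv:2508.21483.

\bibitem[MS]{MS} J.~A. Mingo, R. Speicher, Second order freeness and
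fluctuations of random matrices I, J. Funct. Anal. 235 (2006).

\bibitem[Mu]{Mu} N. Muraki, The five independences as natural products,
Infin. Dimens. Anal. Quantum Probab. Relat. Top. 6 (2003).

\bibitem[NS]{NS} A. Nica, R. Speicher, \emph{Lectures on the Combinatorics
of Free Probability}, Cambridge University Press, 2006.

\bibitem[OV]{OV} A. Okounkov, A. Vershik, A new approach to representation
theory of symmetric groups, Selecta Math. 2 (1996).

\bibitem[R]{R} C.~E.~I. Redelmeier, Real second-order freeness and the
asymptotic real second-order freeness of several real matrix models, Int.
Math. Res. Not. (2014).

\bibitem[S94]{S94} R. Speicher, Multiplicative functions on the lattice of
non-crossing partitions and free convolution, Math. Ann. 298 (1994).

\bibitem[S97]{S97} R. Speicher, On universal products, Fields Inst. Commun.
12 (1997).

\bibitem[S22]{S22} R. Speicher, Some thoughts on Wilhelm von Waldenfels and
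on universal second order constructions, arXiv:2207.03891.

\bibitem[T]{T} P.-L. Tseng, A unified approach to infinitesimal freeness
with amalgamation, Internat. J. Math. 34 (2023).

\bibitem[V]{V} D. Voiculescu, The analogues of entropy and of Fisher's
information measure in free probability theory VI: liberation and mutual
free information, Adv. Math. 146 (1999).

\bibitem[Z]{Z} P. Zinn-Justin, Jucys--Murphy elements and Weingarten
matrices, Lett. Math. Phys. 91 (2010).

\end{thebibliography}
\end{document}
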